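# Echo-Driven Collective Orbital Dynamics of P-Wave Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $p_x$–$p_y$ orbital pseudo-spin of polarized fermions in an optical lattice. Mamaev *et al.* proposed that continuous Bragg dressing produces one-axis twisting of this spin, at a rate suppressed by the square of the drive strength. We show that at weak coupling a Bragg echo removes this suppression and gives the largest twisting rate possible at first order in the on-site interaction. The resulting Ramsey signal is derived from the full extended Hubbard model, with a rigorous error bound that is uniform in lattice size and hole fraction. We also prove that the quantum noise follows the twisting model. This yields spin squeezing of any prescribed strength, in planes up to a size set by the coupling and in arbitrarily long chains. The proofs rest on a general bound for Hartree-Fock dynamics and its fluctuations, which also justifies the mean-field frozen-mode approximation at weak coupling for an arbitrary drive.

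*Introduction.* Coherent p-wave interactions have been measured between pairs of fermions in an optical lattice [1]. Observing their many-body dynamics is harder, because the background interaction is weak and Feshbach enhancement brings loss. Mamaev *et al.* [2] proposed to fill the ground band, use two excited orbitals as a pseudo-spin, and dress them with a strong Bragg field $\Omega$. By freezing the atoms in their momentum modes and projecting onto the Dicke manifold, they obtained a one-axis twisting (OAT) model [3] for $L$ sites with coefficient

$$\chi_{\rm dressed}=\frac{1}{L-1}\frac{2(J_0+J_1)^2U}{\Omega^2-U^2}-\frac{V_{ee}-2V_{\Uparrow\Downarrow}}{L}. \tag{1}$$

Here $J_0,J_1$ are tunneling rates, $U$ is the on-site interaction, and $V_{ee},V_{\Uparrow\Downarrow}$ are much smaller neighbour interactions. The drive that protects the spin also suppresses $\chi_{\rm dressed}$. The reduction was tested against the Hubbard model on at most nine sites, at or near unit filling.

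Related lattice schemes also rely on a many-body gap [4–7]. With short-range couplings, full gap protection typically needs an exchange strength that grows with system size [8]. A different mechanism is known from lattice clocks, where spin-dependent motion makes fermions distinguishable and produces a density shift. Bromley *et al.* observed this shift and modeled it with frozen modes [9]. Twisting by state-dependent transport goes back to Sørensen and Mølmer [10].

Here we apply that mechanism to the orbital spin. We let the orbitals dephase and then refocus them with an echo. The Ramsey signal and the spin noise are then those of OAT with

$$\chi=-\frac{\kappa}{L},\qquad \kappa=U+4V_{\Uparrow\Downarrow}-2V_{ee}. \tag{2}$$

The coefficient of $U$ is larger in magnitude than in Eq. (1) by the factor $|\Omega^2-U^2|/[2(J_0+J_1)^2]\gg1$. We assume neither frozen modes nor a gap.

The proof must control an extensive non-equilibrium system for times of order $1/U$. Rigorous derivations of fermionic Hartree-Fock dynamics use a mean-field or high-density limit [11,12]. Recent weak-coupling results concern equilibrium correlations [13], comparison with free evolution [14], and simulation algorithms [15]. We know of no earlier bound that covers the present problem, and Theorem 1 supplies one.

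*P-wave Fermi-Hubbard model.* We use the Hamiltonian of Ref. [2] on a periodic $\ell\times\ell$ lattice, with $L=\ell^2$, $\ell\ge3$ and $\hbar=1$:

$$\hat H=\sum_{\vec k}\big[\bar E_{\vec k}(\hat n_{\vec k\Uparrow}+\hat n_{\vec k\Downarrow})+\epsilon_{\vec k}(\hat n_{\vec k\Uparrow}-\hat n_{\vec k\Downarrow})\big]+\Omega(t)\hat S^x+\hat W, \tag{3}$$

$$\begin{aligned}\hat W=\sum_{\vec r}\Big[&U\hat n_{\vec r\Uparrow}\hat n_{\vec r\Downarrow}+V_{ee}\big(\hat n_{\vec r\Uparrow}\hat n_{\vec r+\vec X,\Uparrow}+\hat n_{\vec r\Downarrow}\hat n_{\vec r+\vec Y,\Downarrow}\big)\\&+V_{\Uparrow\Downarrow}\sum_{\vec e=\vec X,\vec Y}\big(\hat n_{\vec r\Uparrow}\hat n_{\vec r+\vec e,\Downarrow}+\hat n_{\vec r\Downarrow}\hat n_{\vec r+\vec e,\Uparrow}\big)\Big].\end{aligned}$$

The dispersions are $\bar E_{\vec k}=(J_1-J_0)(\cos k_X+\cos k_Y)$ and $\epsilon_{\vec k}=(J_1+J_0)(\cos k_X-\cos k_Y)$. We quantize the collective spin along the orbital populations, $\hat S^z=(\hat N_\Uparrow-\hat N_\Downarrow)/2$. Our $x$ and $z$ axes are therefore exchanged relative to Ref. [2].

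We call this model the *plane*. The *chain* describes a very deep $Y$ lattice: it has $L=\ell$, no $\cos k_Y$ terms, and only the on-site interaction.

Errors will be expressed through

$$g=|U|+2|V_{ee}|+4|V_{\Uparrow\Downarrow}|,\qquad \eta=\frac g{J_1}+\frac1\ell,\qquad \Lambda=\ln(2+1/\eta).$$

We assume $0<J_0<J_1$ and $0<g\le J_1$. The symbols $C,c$ denote positive constants that depend at most on $J_0/J_1$.

*Momentum-space spin model.* The frozen-mode model separates the Dicke manifold from other states by an energy $U$. This gap is absent in a large Hubbard lattice. For the SU(2)-symmetric terms $\bar E_{\vec k}$ and $U$, one spin flip of momentum $\vec q$ has an energy $E$ that solves

$$1=\frac UL\sum_{\vec k}\frac1{U+\bar E_{\vec k+\vec q}-\bar E_{\vec k}-E}.$$

The longest spin wave thus has $E\simeq-2\pi^2(J_1-J_0)^2/(UL)$ at large $L$. We will instead control collisions through the spreading of single-particle wave packets.

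Consider any $M$ fermionic modes with

$$\hat H=\hat h(t)+\sum_{i<j}g_{ij}\hat n_i\hat n_j,\qquad g_{ij}=g_{ji},\quad g_{ii}=0,\quad \sum_j|g_{ij}|\le g.$$

For a matrix $b$ we write $\hat b=\sum b_{ij}\hat c_i^\dagger\hat c_j$. The one-body term $h(t)$ is arbitrary and may contain instantaneous pulses. The initial state is Gaussian without pairing, pure or mixed, with $(\gamma_0)_{ij}=\langle\hat c_j^\dagger\hat c_i\rangle$.

The Hartree-Fock solution is $\gamma(t)=w(t)\gamma_0w(t)^\dagger$, where $w(0)=1$ and

$$i\dot w=\big(h+v(\gamma)\big)w,\qquad v(b)_{ij}=\delta_{ij}\sum_m g_{im}b_{mm}-g_{ij}b_{ij}. \tag{4}$$

Fluctuations of an observable $a=a(T)$ are carried back to $t=0$ by the linearized equation

$$i\dot a=[h+v(\gamma),a]+v([a,\gamma]). \tag{5}$$

Finally, let $t_c$ be any time such that every interval $I\subset[0,T]$ satisfies

$$P(I)\equiv\int_I\!ds\int_I\!ds'\,\frac1M\sum_{ij}\big|[w(s)w(s')^\dagger]_{ij}\big|^4\le t_c|I|. \tag{6}$$

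The integrand is an inverse participation ratio, so $t_c$ measures the duration of a collision.

**Theorem 1.** *Let $a$ be Hermitian with $\|a\|\le1$, and let $\hat A(T)$ be the exact Heisenberg evolution of $\hat a$. Then*

$$\hat A(T)={\rm Tr}[a\gamma(T)]+\hat a(0)-\langle\hat a(0)\rangle+\hat X,$$

*where, in the initial state and with an absolute constant $C$,*

$$\langle\hat X^2\rangle^{1/2}\le C(1+M\mathcal E)e^{CgT},\qquad \mathcal E=g^2Tt_c\ln(2+T/t_c). \tag{7}$$

The proof is in Sec. A of the Supplemental Material. The combination $g^2t_c$ has the form of a golden-rule collision rate. In Sec. B we bound $t_c$ for every Bragg waveform, with the following result.

**Corollary.** *In the plane, for any $\Omega(t)$, any such Gaussian state and any $\|a\|\le1$,*

$$L^{-1}\big|\langle\hat A(T)\rangle-{\rm Tr}[a\gamma(T)]\big|\le C\eta^{1/4}\Lambda\,e^{CgT}. \tag{8}$$

For a translation-invariant state, Eq. (4) evolves one Bloch vector $\vec s_{\vec k}$ per mode. With on-site interactions it reads

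$$\dot{\vec s}_{\vec k}=\Big[(\Omega,0,2\epsilon_{\vec k})-\frac UL\sum_{\vec k'}\vec s_{\vec k'}\Big]\times\vec s_{\vec k}. \tag{9}$$

This is the mean-field equation of the frozen-mode model [2]. By Eq. (8) it becomes exact at fixed $gT$ as $g/J_1\to0$ and $L\to\infty$, in either order.

*Ramsey spectroscopy.* Each site initially holds one excited atom with probability $n\in(0,1]$, independently of the other sites. All these atoms have Bloch vector $(\cos\theta,0,\sin\theta)$. This state is Gaussian, with

$$\gamma_0=\tfrac n2(1+\cos\theta\,\sigma^x+\sin\theta\,\sigma^z)$$

on every site. The atoms evolve without a drive for $T/2$, receive an instantaneous Bragg $\pi$ pulse, and evolve for another $T/2$. A closing pulse undoes the first one and can be absorbed into the readout.

Equation (9) explains what happens. The transverse mean spin dephases in a time of order $1/J_1$. Only the longitudinal mean field remains, and it rotates all modes at the same rate. The echo cancels the phases from $\epsilon_{\vec k}$ and preserves this rotation.

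**Theorem 2.** *In the plane, for all $\ell$, $n$, $\theta$ and $T$, the echo sequence gives*

$$\left|\frac{\langle\hat S^+(T)\rangle}{L}-\frac n2\cos\theta\;e^{-i\kappa nT\sin\theta}\right|\le C\eta\Lambda\,e^{CgT}. \tag{10}$$

The proof is in Sec. C. The phase is the OAT shift $2\chi\langle\hat S^z\rangle T$ with $\chi$ from Eq. (2), and the contrast is fully restored. At fixed $gT$ the thermodynamic-limit error is $O[(g/J_1)\ln(J_1/g)]$. It vanishes at weak coupling throughout the window $gT\le c\ln(J_1/g)$. Holes only rescale the amplitude and frequency by $n$.

No drive gives a faster twist at first order in $U$. Take unit filling and on-site interactions. Free driven evolution rotates mode $\vec k$ by a matrix $\mathsf R_{\vec k}(t)$, whose average over modes we call $\bar{\mathsf R}$. A coherent state initially along the unit vector $\vec s$ then has

$$\langle\hat W\rangle=\tfrac14UL\,(1-|\bar{\mathsf R}\vec s|^2).$$

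This energy, and hence its time average, varies over the Bloch sphere by at most $|U|L/4$. A twisting term varies by $|\chi|L(L-1)/4$. Therefore $|\chi|\le|U|/(L-1)$, which Eq. (2) saturates at large $L$.

For scale, the values $U=900$ Hz and $J_0+J_1=135$ Hz of Ref. [2], with an illustrative $\Omega=5$ kHz, give $L\chi_{\rm dressed}\approx1.3$ Hz. Equation (2) gives ten times this rate at $U=J_1/10=13$ Hz. That interaction lies below the background value of about 45 Hz for the same lattice. These numbers compare leading terms, since we have not evaluated $C$.

*One-axis twisting.* Theorem 1 also controls quantum noise. Set $\theta=0$ and $\Theta=\kappa nT$. Let $\Delta S_e$ be the final standard deviation of $e_y\hat S^y+e_z\hat S^z$, with $e_y^2+e_z^2=1$.

**Theorem 3.** *After the echo sequence,*

$$\left|\frac{\Delta S_e}{\sqrt L}-\frac{\sqrt n}2\sqrt{e_y^2+(e_z-\Theta e_y)^2}\right|+\left|\frac{\langle\hat S^x\rangle}L-\frac n2\right|\le C\zeta\,e^{CgT}, \tag{11}$$

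*where $\zeta=(g\ell/J_1+\ell^{-1/11})\ln\ell$ for the plane and $\zeta=\eta^{1/6}\Lambda$ for the chain.*

This is also proved in Sec. C. At fixed $n$ and $gT$, as $\zeta\to0$, the Wineland parameter [16] obeys

$$\xi^2=\frac{nL\min_e\Delta S_e^2}{\langle\hat S^x\rangle^2}\;\longrightarrow\;\left(\sqrt{1+\frac{\Theta^2}4}-\frac{|\Theta|}2\right)^2. \tag{12}$$

This is the large-$L$ OAT result, and it decreases as $\Theta^{-2}$. For any target squeezing there is thus a fixed coupling $U/J_1$ and a fixed time that achieve it in every sufficiently long chain. The same holds for arrays of independent chains, since means and variances add.

*Conclusions and Outlook.* A Bragg echo converts weak p-wave interactions into collective orbital twisting at the full rate $U/L$, at any hole fraction. The Ramsey signal and the squeezing follow from the Hubbard model with explicit error scalings.

Our bounds do not cover the regime $U\gg J_1$ simulated in Ref. [2]. Their logarithmic time window does not reach the OAT optimum $\xi^2\sim L^{-2/3}$. In the plane, the squeezing bound requires $\ell\ln\ell\ll J_1/g$, although the Ramsey bound has no upper limit on size. Theorem 1 allows traps, open boundaries and finite pulses, so it offers a starting point for including them in the echo analysis. Particle loss would need a separate treatment.

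# Supplemental Material

## A. Hartree-Fock error bound derivation

Here we prove Theorem 1. We count excitations above the Hartree-Fock state as in Ref. [11], and we bound cubic fermion operators by their anticommutators as in Ref. [17]. The additional step is to apply these tools to time-integrated collision terms, whose size is set by $t_c$.

### A.1 Hartree-Fock frame

We may take the initial state to be a Slater determinant $|0\rangle$. If $\gamma_0$ is not a projector, we add $M$ auxiliary modes and use the purification [18]

$$\begin{pmatrix}\gamma_0&\sqrt{\gamma_0(1-\gamma_0)}\\ \sqrt{\gamma_0(1-\gamma_0)}&1-\gamma_0\end{pmatrix}.$$

Extending $h$, $g_{ij}$ and $a$ by zero leaves the physical blocks of Eqs. (4) and (5) unchanged. The indices $i,j$ still run over the $M$ physical modes.

We pass to the interaction picture of $w(t)$. The projector $\gamma$ is then constant, and $\hat c_i$ becomes $\hat c(f_i(t))$ with $f_i=w^\dagger e_i$. The transformed interaction and potential are $\hat W(t)$ and $v_t$.

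The operators $\hat c((1-\gamma)f)$ and $\hat c^\dagger(\gamma f)$ annihilate $|0\rangle$. We call them *lowering* and their adjoints *raising*. Let $d_m$ be an orthonormal basis of lowering operators, and let $\mathcal N=\sum_m d_m^\dagger d_m$. Colons denote normal ordering with respect to $|0\rangle$.

Wick's theorem gives

$$:\!\hat W\!:\;=\hat W-\widehat{v_t(\gamma)}+\tfrac12{\rm Tr}[\gamma v_t(\gamma)]. \tag{A1}$$

Up to a phase, the exact evolution $\mathcal U(t)$ in this frame is therefore generated by $:\!\hat W(t)\!:$.

Conjugation by $e^{i\lambda\hat a}$ turns normal ordering for $\gamma$ into normal ordering for $e^{i\lambda a}\gamma e^{-i\lambda a}$. Differentiate this statement at $\lambda=0$, using Eq. (A1) and ${\rm Tr}[b\,v(b')]={\rm Tr}[v(b)\,b']$. The result is

$$[:\!\hat W\!:,\hat a]=\;:\![\hat W,\hat a]\!:+:\!\widehat{v_t([a,\gamma])}\!:.$$

Equation (5) now reads $i\dot a=v_t([a,\gamma])$, so the last term cancels in the time derivative:

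$$\frac d{dt}\,\mathcal U^\dagger:\!\hat a(t)\!:\mathcal U=\mathcal U^\dagger G\,\mathcal U,\qquad G=i:\![\hat W(t),\hat a(t)]\!:. \tag{A2}$$

Hence $\hat X=\int_0^T\mathcal U^\dagger G\,\mathcal U\,dt$.

Since $\|v(b)\|\le2g\|b\|$, the quantity $A=\sup_t\|a\|+\int_0^T\|\dot a\|dt$ is at most $2e^{4gT}$. By linearity we set $A=1$ until Eq. (A9).

### A.2 Elementary bounds

Label the interacting pairs $\{i,j\}$ by $\mu$ or $\nu$. Up to phases, $:\!\hat W\!:$ and $G$ are sums of at most 64 normal-ordered monomials

$$\sum_\mu g_\mu\Phi^1_\mu\Phi^2_\mu\Phi^3_\mu\Phi^4_\mu.$$

Each *field* $\Phi_\mu$ is the raising or lowering part of $\hat c(f)$ or $\hat c^\dagger(f)$. Here $f=f_i$ or $f=af_i$, and $i$ is a specified member of the pair $\mu$. In particular $\|\Phi_\mu\|\le1$.

Write a lowering field as $\Phi_\mu=\sum_m\Phi_{\mu m}d_m$. The $f_i$ are orthonormal, and the pairs containing any one mode have total weight at most $g$. The matrix $|g_\mu|^{1/2}\Phi_{\mu m}$ therefore has norm at most $\sqrt g$. This implies

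$$\sum_\mu|g_\mu|\Phi_\mu^\dagger\Phi_\mu\le g\,\mathcal N. \tag{A3}$$

It also bounds any contraction $K(\mu,\nu)=\{\Phi_\mu^\dagger,\Psi_\nu\}$ of two fields, at equal or unequal times. We have $|K|\le1$ and $\sum_\nu|g_\nu||K|^2\le g$, and likewise for the sum over $\mu$. The product of two contractions thus has weighted row and column sums at most $g$. By the Schur test,

$$|KK'|\ \text{is a kernel of norm}\le g\ \text{on}\ \ell^2(|g_\mu|). \tag{A4}$$

We write $Y\prec F$, with $F=\alpha\mathcal N+\beta$ and $\alpha,\beta\ge0$, if all vectors satisfy

$$|\langle\psi'|Y|\psi\rangle|\le\|F^{1/2}\psi'\|\,\|F^{1/2}\psi\|.$$

Each term below shifts $\mathcal N$ by a fixed integer of magnitude at most 8. Decomposing into eigenspaces of $\mathcal N$ then shows that $\|Y\psi\|$ and $\|Y^\dagger\psi\|$ are at most $\|(F+8\alpha)\psi\|$.

A monomial that contains both raising and lowering fields is $\prec g\mathcal N$, by Cauchy-Schwarz and Eq. (A3). It remains to treat monomials with four lowering fields, and their adjoints.

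### A.3 Time-integrated collision terms

Let $Q(s)=\sum_\nu g_\nu\Psi^1_\nu\Psi^2_\nu\Psi^3_\nu\Psi^4_\nu$ be such a monomial, and let $Q_I=\int_IQ(s)\,ds$. Its coefficient tensor

$$q_{m_1m_2m_3m_4}=\int_Ids\sum_\nu g_\nu\Psi^1_{\nu m_1}\Psi^2_{\nu m_2}\Psi^3_{\nu m_3}\Psi^4_{\nu m_4}$$

satisfies

$$\|q\|_2^2\le Z^2\equiv g^2Mt_c|I|. \tag{A5}$$

To see this, first suppose no field contains $a$. Then $q$ is a time-independent projection of $\int_I\sum_{i<j}g_{ij}\,f_i\otimes\bar f_i\otimes f_j\otimes\bar f_j$. The squared norm of this tensor is

$$\int_I\!\int_I\sum_{i<j}\sum_{i'<j'}g_{ij}g_{i'j'}\,|\langle f_i(s),f_{i'}(s')\rangle|^2\,|\langle f_j(s),f_{j'}(s')\rangle|^2\le g^2MP(I),$$

where we used $2x^2y^2\le x^4+y^4$. If one field contains $a(s)$, an integration by parts in $s$ gives the same bound on $\|q\|_2$ times $A=1$.

Now contract $j\in\{1,2,3\}$ specified fields of $Q_I$ with raising fields $\Phi^{1\dagger}_\mu,\dots,\Phi^{j\dagger}_\mu$. Call the resulting operator $R_\mu$.

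**Lemma.**

$$\sum_\mu|g_\mu|\,\{R_\mu,R_\mu^\dagger\}\le Cg\,\big(g^2|I|^2\mathcal N+Z^2\big). \tag{A6}$$

*Proof.* For $j=1$, relabel the fields so that

$$R_\mu=\sum_m\bar\Phi^1_{\mu m}R'_m,\qquad R'_m=\int_Ids\sum_\nu g_\nu\Psi^1_{\nu m}\Psi^2_\nu\Psi^3_\nu\Psi^4_\nu.$$

By the matrix bound of Sec. A.2, the left side of Eq. (A6) is at most $g\sum_m\{R'_m,R_m'^\dagger\}$. The sum over $m$ produces one contraction between $\nu$ and $\nu'$.

Expand the anticommutator by Wick's theorem. The six-field term cancels because $R'_m$ is odd. The fully contracted terms sum to $\sum_m\|R_m'^\dagger|0\rangle\|^2\le6Z^2$. Each of the other 27 terms contains at least two contractions in total, begins with a raising field at $\nu'$, and ends with a lowering field at $\nu$. Equations (A3) and (A4) bound its expectation by $g^2|I|^2\langle\mathcal N\rangle$.

For $j=2,3$, the operator $R_\mu$ already contains two contractions $K,K'$. Normal-order $\{R_\mu,R_\mu^\dagger\}$. In a state $\psi$, each non-scalar term is bounded by a product of two quantities of the form

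$$B_\mu=\int_Ids\sum_\nu|g_\nu|\,|KK'|(\mu,\nu)\,\|\Psi_\nu\psi\|.$$

Equations (A3) and (A4) give $\sum_\mu|g_\mu|B_\mu^2\le g^3|I|^2\langle\mathcal N\rangle$.

The scalar term is $\|R_\mu^\dagger|0\rangle\|^2$. It is at most twice the squared norm of $q$ contracted with $\Phi^1_\mu$ alone, because further contractions cannot increase that norm. Its weighted sum over $\mu$ is at most $2gZ^2$. ∎

We apply the lemma to $[:\!\hat W(t)\!:,Q_I]$. By Wick's theorem, this commutator is the scalar $-\langle0|Q_I:\!\hat W(t)\!:|0\rangle$ plus a bounded number of terms

$$Y=\pm\sum_\mu g_\mu\,(\text{raising fields})_\mu\;R_\mu\;(\text{lowering fields})_\mu.$$

In each such term at least one field at $\mu$ is uncontracted. There are two cases.

- If a raising field remains, move $R_\mu$ to the far right, which costs only a sign. Then $|\langle\psi'|Y|\psi\rangle|\le\sum_\mu|g_\mu|\,\|\Phi_\mu\psi'\|\,\|R_\mu\psi\|$.
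- Otherwise a lowering field remains, and $|\langle\psi'|Y|\psi\rangle|\le\sum_\mu|g_\mu|\,\|R_\mu^\dagger\psi'\|\,\|\Phi_\mu\psi\|$.

In both cases $\Phi_\mu$ is lowering, so Eqs. (A3) and (A6) give

$$Y\prec Cg^2\big(|I|\,\mathcal N+Mt_c\big). \tag{A7}$$

### A.4 Full error bound

Fix $t\le T$. Differentiating $\mathcal U^\dagger(s)Q_{[s,t]}\mathcal U(s)$ with respect to $s$ gives

$$\int_0^t\mathcal U^\dagger Q\,\mathcal U\,ds=Q_{[0,t]}+i\int_0^t\mathcal U^\dagger\big[:\!\hat W(s)\!:,Q_{[s,t]}\big]\mathcal U\,ds. \tag{A8}$$

We apply this identity and its adjoint to $|0\rangle$. The boundary terms obey $Q_{[0,t]}|0\rangle=0$ and

$$\|Q_{[0,t]}^\dagger|0\rangle\|\le\sqrt{24}\,Z\le C(1+M\mathcal E).$$

The scalar part of the commutator leads to the integral of $\langle0|Q(s'):\!\hat W(s)\!:|0\rangle$ over the triangle $0<s<s'<t$. We use the standard dyadic decomposition. At each level $l=1,\dots,l_0$ there are $2^{l-1}$ squares of side $t/2^l$, and $2^{l_0}$ small triangles remain.

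On a square $I\times I'$, the integral is the overlap of $Q_{I'}^\dagger|0\rangle$ with $\int_I:\!\hat W\!:|0\rangle\,ds$. Equation (A5) bounds both vectors, so each level contributes at most $Cg^2Mt_ct$.

The calculation behind Eq. (A5), taken at equal times, bounds the integrand by $Cg^2M$. The small triangles thus contribute at most $Cg^2Mt^2/2^{l_0}$. Choosing the least $l_0\ge0$ with $2^{l_0}\ge T/t_c$ bounds the whole scalar part by $CM\mathcal E$.

Define $y(s)=1+\|\mathcal N\,\mathcal U(s)|0\rangle\|$. Collecting all terms and restoring $A$, we have

$$\Big\|\int_0^t\mathcal U^\dagger G\,\mathcal U\,ds\,|0\rangle\Big\|\le CA\Big[1+M\mathcal E+\int_0^t\big(g+g^2(t-s)\big)y(s)\,ds\Big]. \tag{A9}$$

This derivation allows $a$ to act on the auxiliary modes. We may therefore choose $a=1-2\gamma$, which is constant and has $A=1$ and $:\!\hat a\!:\,=\mathcal N$. The left side of Eq. (A9) then equals $y(t)-1$.

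Multiply by $e^{-C'gt}$ and take the supremum over $t$. For a large enough constant $C'$, the integral is absorbed into the left side. This gives

$$y(t)\le C(1+M\mathcal E)e^{C'gt}.$$

Inserting this into Eq. (A9) for a general $a$ proves Theorem 1. ∎

## B. Single-particle spreading

### B.1 Collision time

The integrand of Eq. (6) is a Gram kernel in $s,s'$, so $\sqrt{P(I)}$ is subadditive under splitting of $I$. By unitarity, the integrand is at most $\max_{ij}|[w(s)w(s')^\dagger]_{ij}|^2$.

Suppose these matrix elements are bounded by $\rho(|s-s'|)+\delta$ whenever $|s-s'|\le\tau$, except possibly across one pulse. Split $I$ into at most $2+T/\tau$ pieces on which this bound holds. Subadditivity and Cauchy-Schwarz show that Eq. (6) holds with

$$t_c=C\Big[(1+T/\tau)\int_0^\tau\rho(t)^2dt+T\delta^2\Big]. \tag{B1}$$

Any larger $t_c$ is also admissible. An estimate $gt_c\le Cxe^{CgT}$ therefore lets us take

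$$\mathcal E\le Cx\ln(2+1/x)\,e^{CgT}. \tag{B2}$$

We use three bounds on Bessel functions of integer order:

$$|\mathcal J_j(z)|\le\min(1,|z|^{-1/3}),\qquad \mathcal J_0(z)^2\le\frac C{1+|z|},\qquad |\mathcal J_j(z)|\le\Big(\frac e4\Big)^{|j|}\ \text{for}\ |j|\ge2|z|.$$

The first follows from Ref. [19], and the other two are standard.

### B.2 Arbitrary drive

Consider the infinite plane. For any drive, the free propagator over a time interval of length $t$ is $e^{-i\bar E_{\vec k}t}$ times a $2\times2$ unitary. This unitary depends on $\vec k$ only through $\omega=\cos k_X-\cos k_Y\in[-2,2]$.

Expand any one of its entries as $\sum_jr_je^{i\pi j\omega/2}$. Parseval's identity gives $\sum_j|r_j|^2\le1$. Each term factorizes in $k_X$ and $k_Y$. With $z=(J_1-J_0)t$, Cauchy-Schwarz bounds the corresponding real-space amplitude by

$$|u(\vec r)|^2\le\sum_j\mathcal J_{r_X}\big(z-\tfrac{\pi j}2\big)^2\,\mathcal J_{r_Y}\big(z+\tfrac{\pi j}2\big)^2\le C(1+z)^{-1/3}.$$

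On the periodic lattice we must add images, which lie at distances of at least $\ell/2$. The Dyson series in the tunneling bounds an amplitude at lattice distance $r$ by $\sum_{j\ge r}(4J_1t)^j/j!$, independently of the drive. For $J_1t\le c\ell$ the images thus add at most $Ce^{-c\ell}$, and we may take $\rho^2=C(1+J_1t)^{-1/3}$.

Choose $\tau=c/(J_1\eta^{3/4})$. Over this time the Hartree-Fock and free propagators differ by at most $\delta=2g\tau\le C\eta^{1/4}$. Equation (B1) gives $gt_c\le C(1+gT)\eta^{1/4}$. Equations (B2) and (7) then prove the Corollary. ∎

### B.3 Undriven motion

Define the ring amplitudes

$$F_m(z)=\frac1\ell\sum_ke^{ikm-iz\cos k}=\sum_{j\equiv m\ ({\rm mod}\ \ell)}(-i)^j\mathcal J_j(z).$$

At most $C(1+|z|/\ell)$ terms have $|j|\le2|z|$, and the rest form a geometric tail. Hence

$$|F_m(z)|\le C(1+|z|)^{-1/3}(1+|z|/\ell). \tag{B3}$$

We also need

$$\int_0^{z_1}|F_m(z)|^2dz\le C(1+\eta z_1)\Lambda. \tag{B4}$$

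This follows from Wiener's majorant argument. Cover the range by intervals of length $z_0=1/(2\eta)\le\ell/2$. The indicator of each interval is at most twice a concentric triangle function of half-width $z_0$.

The triangle function has a nonnegative Fourier transform. Expanding $|F_m|^2$ as a double momentum sum and discarding the phases therefore bounds each interval's contribution by $2\int_{-z_0}^{z_0}|F_0|^2dz$. On this range $F_0=\mathcal J_0+O((e/4)^\ell)$, so the integral is at most $C\Lambda$.

## C. Collective dynamics derivation

### C.1 Echo frame

Let $D=2$ for the plane and $D=1$ for the chain. We now use the interaction picture of the *free* propagator

$$u_{\vec k}(t)=\exp\big[-i\bar E_{\vec k}t-i\epsilon_{\vec k}\sigma^z\min(t,T-t)\big].$$

Between the two pulses it is multiplied on the left by $-i\sigma^x$. After the closing pulse, $u(T)$ commutes with all collective spin components. In this frame, Eqs. (4) and (5) hold with $h=0$ and with $v$ replaced by $\tilde v_t(b)=u^\dagger v(ubu^\dagger)u$.

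Call $b$ *uniform* if it acts as the same $2\times2$ matrix on every site. For uniform $b$, the same-orbital blocks of $ubu^\dagger$ remain multiples of the identity. The direct term of $\tilde v_t(b)$ is then

$$v_H(b)={\rm const}\times{\rm Tr}_2\,b-\frac\kappa2\,{\rm Tr}_2(\sigma^zb)\,\sigma^z, \tag{C1}$$

where ${\rm Tr}_2$ is the trace on one site.

The exchange term involves only inter-orbital elements of $ubu^\dagger$ at distance zero or one. Each is an off-diagonal entry of $b$ times a product of $D$ ring amplitudes. Consequently

$$\|\tilde v_t(b)-v_H(b)\|\le g\|b\|\varphi(t),\qquad \varphi=\max_{|m|\le1}\big|F_m\big(2(J_0+J_1)\min(t,T-t)\big)\big|^D.$$

Equation (B4), together with Cauchy-Schwarz when $D=1$, gives

$$g\int_0^T\varphi\,dt\le C(1+gT)(\eta\Lambda)^{D/2}. \tag{C2}$$

### C.2 Twisting solution

With $v_H$ in place of $\tilde v_t$, Eq. (4) has the uniform solution

$$\gamma_H(t)=w_H\gamma_0w_H^\dagger,\qquad w_H(t)=(\text{phase})\times e^{i\kappa nt\sin\theta\,\sigma^z/2}. \tag{C3}$$

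For $\theta=0$ and $a(T)=(e_y\sigma^y+e_z\sigma^z)/2$, Eq. (5) similarly gives

$$a_H(t)=\tfrac12\big[e_y\sigma^y+\big(e_z-\kappa n(T-t)e_y\big)\sigma^z\big]. \tag{C4}$$

These solutions satisfy the equations with $\tilde v_t$ up to residuals of norm at most $Cg(1+gT)\varphi$. We apply Grönwall's inequality first to $\gamma$, and then to the linear equations for $w$ and $a$. Using $\|\tilde v_t(b)\|\le2g\|b\|$ and Eq. (C2), we find on $[0,T]$ that

$$\|\gamma-\gamma_H\|,\ \|w-w_H\|,\ \|a-a_H\|\le\delta_D\equiv C(\eta\Lambda)^{D/2}e^{CgT}. \tag{C5}$$

The propagator $w_H$ only adds orbital phases. In the laboratory frame, the moduli of the entries of $w(s)w(s')^\dagger$ therefore differ from the free ones by at most $2\delta_D$. When no pulse separates $s$ and $s'$, each nonzero free entry is a product of $D$ ring amplitudes, with arguments $2J_1(s-s')$ or $-2J_0(s-s')$. By Eq. (B3) we may take

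$$\rho(t)^2=C(1+J_1t)^{-2D/3}(1+J_1t/\ell)^{2D}.$$

For the plane we choose $\tau=\ell^{12/11}/J_1$, which gives $\int_0^\tau\rho^2dt\le C/J_1$. Since $\eta^2\Lambda^2\le C(g/J_1+\ell^{-12/11})$, Eqs. (B1) and (B2) yield

$$\mathcal E\le C\,(g/J_1+\ell^{-12/11})\,\Lambda\,e^{CgT}\qquad(D=2). \tag{C6}$$

For the chain we choose $\tau=1/(J_1\eta)$. Then $g\tau\le1$, $J_1\tau\le\ell$ and $\int_0^\tau\rho^2dt\le C\tau\eta^{2/3}$. Since $\eta\Lambda\le C\eta^{2/3}$, we obtain

$$\mathcal E\le C\eta^{2/3}\Lambda\,e^{CgT}\qquad(D=1). \tag{C7}$$

### C.3 Signal and noise

By Theorem 1 and Eq. (C5), each component of $\langle\vec S(T)\rangle/L$ differs from ${\rm Tr}_2[\vec\sigma\gamma_H(T)]/2$ by at most

$$C(L^{-1}+\mathcal E)e^{CgT}+C\delta_D. \tag{C8}$$

Equations (C3) and (C6) now prove Theorem 2. ∎

For the noise, note that the standard deviation is a seminorm on Hermitian operators. In a Gaussian state, the standard deviation of $\hat b$ is

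$$\big({\rm Tr}[b\gamma_0b(1-\gamma_0)]\big)^{1/2}\le\sqrt M\,\|b\|.$$

Theorem 1 and Eq. (C5) thus show that $\Delta S_e$ differs from the initial standard deviation of

$$\hat a_H(0)=e_y\hat S^y+(e_z-\Theta e_y)\hat S^z$$

by at most $C(1+L\mathcal E)e^{CgT}+C\sqrt L\,\delta_D$.

The initial variance of $\hat a_H(0)$ is $nL[e_y^2+(e_z-\Theta e_y)^2]/4$. Including the error (C8) in the mean, the left side of Eq. (11) is therefore at most

$$C\big(L^{-1/2}+\sqrt L\,\mathcal E\big)e^{CgT}+C\delta_D. \tag{C9}$$

For the plane, Eq. (C6) and $\Lambda\le C\ln\ell$ give Eq. (11).

### C.4 Long chains

Set $\ell_0=\lceil C_0J_1(T+1/g)\rceil$ with a large constant $C_0$. If $\ell\le\ell_0$, then $\ell\eta\le C(1+gT)$, so

$$\sqrt\ell\,\eta^{2/3}\le C(1+gT)^{1/2}\eta^{1/6}.$$

Equations (C7) and (C9) prove Eq. (11) for these lengths.

For $\ell>\ell_0$ we use the fermionic Lieb-Robinson bound [20]. It implies that restricting the Hamiltonian to a distance $r$ around a site changes that site's evolved spin operator by at most $Ce^{CJ_1T-cr}$ in norm. The on-site pulses do not enlarge supports.

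The initial state is a product over sites. The covariance of two evolved spins at distance $r$ is hence also at most $Ce^{CJ_1T-cr}$. For $r\le\ell_0/4$, restrict both evolutions to radius $\ell_0/8$. This shows that the covariances on rings of lengths $\ell$ and $\ell_0$ agree up to $Ce^{-c\ell_0}$.

Summing over distances, the means and variances per site of the two rings agree up to $C\ell_0e^{-c\ell_0}\le Cg/J_1$. For both rings $\eta$ lies between $g/J_1$ and $2g/J_1$. The bound for length $\ell_0$ therefore implies the bound for length $\ell$, which completes the proof of Theorem 3. ∎
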